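\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue, urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}

\title[A short construction of weakly competing bubbles]
{A short construction of weakly competing bubbles in dimensions $n\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system
\[
-\Delta u=u^{\frac{n+2}{n-2}}+\beta u^{\frac{2}{n-2}}v^{\frac{n}{n-2}},
\qquad
-\Delta v=v^{\frac{n+2}{n-2}}+\beta v^{\frac{2}{n-2}}u^{\frac{n}{n-2}}
\qquad\text{in }\R^n,
\]
for $n\ge5$ and small $\beta<0$. Ceresa Dussel, Medina and Pistoia recently
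found nonnegative solutions in which $u$ resembles one bubble and $v$ a ring of
$k$ concentrated bubbles. They used a variational reduction, designed for a
coupling that is not Lipschitz at zero. We give a short proof of their theorem
in which this singularity is never met, because the remainders are pointwise
small relative to the bubbles. The proof uses one explicit barrier on the
sphere and one application of Schauder's theorem. It also shows that both
components can be taken strictly positive.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u=u^{p}+\beta u^{q}v^{q+1}&\text{in }\R^n,\\
-\Delta v=v^{p}+\beta u^{q+1}v^{q}&\text{in }\R^n,\\
u,v\ge0,\qquad u,v\in\dot H^1(\R^n),
\end{cases}
\qquad p=\frac{n+2}{n-2},\quad q=\frac2{n-2}.
\end{equation}
It is a conformally invariant version of the equations for a mixture of two
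Bose--Einstein condensates, with $\beta<0$ describing repulsion between the
species. If one component vanishes, the other solves $-\Delta w=w^p$. By
\cite{CGS}, the positive solutions of this equation are the bubbles
\[
U_{\delta,\xi}(x)=C_n\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\frac{n-2}2},
\qquad C_n=[n(n-2)]^{\frac{n-2}4}.
\]
We write $U:=U_{1,0}$.

For $\beta<0$, solutions with two nonzero components have been found both by
variational methods, as in \cite{ClappPistoia}, and by perturbation of sums of
bubbles. The second approach is modelled on the sign-changing solutions of the
Yamabe equation due to del Pino, Musso, Pacard and Pistoia \cite{dPMPP}, where
$U$ is surrounded by a ring of $k$ negative bubbles. For the system, one
assigns $U$ to the first component and the ring to the second. With $k$ fixed,
this was done by Fern\'andez, Medina and Pistoia \cite{FMP} for $n=3$ and
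$\beta\to-\infty$, by Chen, Medina and Pistoia \cite{ChenMP} for $n=4$ and
$\beta\to0^-$, and by Ceresa Dussel, Medina and Pistoia \cite{CMP} for $n\ge5$
and $\beta\to0^-$.

When $n\ge5$ we have $q<1$, so the coupling is not Lipschitz where a component
vanishes. A nonzero component may even vanish on an open set. Such dead cores
occur under strong competition \cite{TVY}, and also for the ring configuration
when $\beta<0$ is fixed and $k$ is large \cite{GGZ}. In \cite{CMP} the lack of
smoothness is handled by constrained minimization in $\dot H^1$, followed by a
degree argument in three parameters. Our aim is a simpler proof of the main
theorem of \cite{CMP}, for which we know of no other proof.

As in \cite{CMP}, let $X_k$ consist of those $h\in\dot H^1(\R^n)$ that are
unchanged by the reflections $x_i\mapsto-x_i$, $2\le i\le n$, by the rotation
through $2\pi/k$ in the $(x_1,x_2)$-plane, and by the Kelvin transform
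$h\mapsto|x|^{2-n}h(x/|x|^2)$. For $0<\delta<1$ put
\[
V_\delta:=\sum_{j=1}^kU_{\delta,\xi_j},\qquad
\xi_j:=\rho\Big(\cos\frac{2\pi(j-1)}k,\sin\frac{2\pi(j-1)}k,0,\dots,0\Big),
\qquad \rho:=\sqrt{1-\delta^2},
\]
and define the constants
\begin{equation}\label{eq:dstar}
\kappa:=\sum_{j=1}^{k-1}\Big(1-\cos\frac{2\pi j}k\Big)^{-\frac{n-2}2},
\qquad
d_*:=\Big(\frac n{2\kappa}\Big)^{\frac2{n-4}}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix integers $n\ge5$ and $k\ge2$. For $\beta<0$, let $\varepsilon\in(0,1)$ be
the solution of $\varepsilon^{(n-4)/2}=|\beta|\,|\ln\varepsilon|$. There is
$\beta_0<0$ such that \eqref{eq:system} has, for each $\beta\in[\beta_0,0)$, a
solution
\[
u_\beta=U+\phi_\beta,\qquad v_\beta=V_{\delta_\beta}+\psi_\beta
\]
in $X_k\times X_k$, and as $\beta\to0^-$
\begin{equation}\label{eq:main}
\delta_\beta=d_*\varepsilon+o(\varepsilon),\qquad
\|\phi_\beta\|_{\dot H^1}+\|\psi_\beta\|_{\dot H^1}
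=O\Big(\frac{\varepsilon^{(n-2)/2}}{|\ln\varepsilon|}\Big).
\end{equation}
Moreover, $u_\beta$ and $v_\beta$ are smooth and strictly positive, and
\begin{equation}\label{eq:main-pointwise}
\sup_{\R^n}\frac{|\phi_\beta|}{U}+\sup_{\R^n}\frac{|\psi_\beta|}{V_{\delta_\beta}}
=O\Big(\frac1{|\ln\varepsilon|}\Big).
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{CMP}. That statement allows amplitudes
$a_\beta,b_\beta\to1$ in front of $U$ and $V_{\delta_\beta}$, and here they are
equal to $1$. Strict positivity and \eqref{eq:main-pointwise} are additional.

The starting point is the following count. Near a vertex, the term
$\beta U^qV_\delta^{q+1}$ has height $|\beta|\delta^{-n/2}$ and width $\delta$.
It should therefore change $u$ by about $|\beta|\delta^{2-n/2}$, which is of
order $1/|\ln\varepsilon|$ when $\delta\asymp\varepsilon$. A conformal
involution exchanges $U$ with $U_{\delta,\xi_1}$, so the relative change in $v$
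should be of the same order. We accordingly build \eqref{eq:main-pointwise}
into the fixed point set. The power $s^q$ then has to be expanded only near
$s=1$.

We also write $v$ as the sum of the $k$ rotations of one function $w$, which is
close to a single bubble. After stereographic projection, and the involution in
the case of $w$, both unknowns are close to the constant $1$ on the sphere. The
linearized operator is then $\Delta_{\Sn}+n$, which contains no parameter. This
removes the need for the blow-up proof of coercivity, the convexity argument,
the continuous dependence of the minimizer and the two amplitude equations of
\cite{CMP}. No result of that paper is used. We rely only on conformal
covariance, standard linear elliptic theory and Schauder's theorem.

Several ingredients come from earlier work. The configuration, the symmetries,
the scale $\varepsilon$ and the division into sectors are those of \cite{CMP}.
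Distributing the error among one equation per bubble is a variant of the gluing
scheme of \cite{dPMPP}. Reductions with pointwise control of the remainder
appear in \cite{dPFM,dPMPP,Premoselli}, and recentring a bubble by a conformal
map of the sphere is classical, see \cite{ChangYang}. Finding the remainder and
the parameters together by Schauder's theorem is familiar from parabolic
gluing, see for instance \cite{DdPW}.

\begin{remark}
In \cite{CMP}, $d_*$ is defined by $kc_n'd_*^{n/2}=c_n\gamma_kd_*^{n-2}$. With
$\omega:=|\mathbb S^{n-1}|$, the constants there equal
$c_n=(n-2)C_n^2\omega$, $c_n'=2^{-n/2}n(n-2)C_n^2\omega$ and
$\gamma_k=2^{-(n-2)/2}k\kappa$. Hence that definition agrees with
\eqref{eq:dstar}. The expansions of the amplitudes, which are given in
\cite{CMP} as a complement to the theorem, are recovered in
Remark~\ref{rem:amplitudes}.
\end{remark}

Section~\ref{sec:setting} moves the problem to the sphere and sets up the
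equations for the remainders. Section~\ref{sec:infinite} estimates the errors
and the inverse of the linear operator. Section~\ref{sec:finite} computes the
equation for the scale, and Section~\ref{sec:proof} concludes.

\section{The problem on the sphere: setting and ansatz}\label{sec:setting}

Throughout,
\[
m:=\frac{n-2}2,\qquad \lambda:=\frac1{|\ln\varepsilon|},\qquad
\delta=d\varepsilon,\qquad d\in D:=[d_*/2,\,2d_*].
\]
Thus $q=1/m$, $p=2q+1$ and $|\beta|=\lambda\varepsilon^{m-1}$, and both
$\varepsilon$ and $\lambda$ tend to $0$ with $\beta$. We always take $|\beta|$
small. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$
and $k$. Integrals with no indicated domain, and the Lebesgue norms
$\|\cdot\|_s$, are taken over the unit sphere $\Sn\subset\R^{n+1}$. Set
\[
P:=1-\frac{\Delta_{\Sn}}{m(m+1)},\qquad
\langle f,g\rangle:=\int fPg,\qquad \|f\|^2:=\langle f,f\rangle,
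\]
so that $\|\cdot\|$ is a norm on $H^1(\Sn)$ equivalent to the usual one.

The conformal Laplacian $\mathcal L$ is $-\Delta$ on $\R^n$ and $m(m+1)P$ on
$\Sn$. If $\Psi$ is a conformal map that multiplies lengths by the function
$\mu$, then (see \cite{LeeParker})
\begin{equation}\label{eq:covariance}
\mathcal L(\mu^m\,h\circ\Psi)=\mu^{m+2}(\mathcal Lh)\circ\Psi .
\end{equation}
Apply this to $\sigma(x):=(2x,|x|^2-1)/(1+|x|^2)$, for which
$\mu=2/(1+|x|^2)$. The function $\widehat h:=U\cdot(h\circ\sigma)$ satisfies
$-\Delta\widehat h=U^p\,(Ph)\circ\sigma$, and $h\mapsto\widehat h$ is a constant
multiple of an isometry from $H^1(\Sn)$ onto $\dot H^1(\R^n)$. It therefore
suffices to find positive solutions of
\begin{equation}\label{eq:sphere}
Pu=u^p+\beta u^qv^{q+1},\qquad Pv=v^p+\beta u^{q+1}v^q\qquad\text{on }\Sn .
\end{equation}

Call a function of $y=(y_1,y')\in\Sn$ \emph{even} if it is even in each of
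$y_2,\dots,y_{n+1}$. Let $\mathcal R$ be the rotation through $2\pi/k$ in the
$(y_1,y_2)$-plane. The Kelvin transform corresponds to the reflection in
$y_{n+1}$, so $\widehat h\in X_k$ whenever $h\in H^1(\Sn)$ is even and
$\mathcal R$-invariant. We put $\zeta_j:=\mathcal R^{j-1}e_1$, and denote the
rotations of a function $h$ by $h_j:=h\circ\mathcal R^{1-j}$, $1\le j\le k$.

Define
\[
t:=1-\rho y_1,\qquad \tau:=\frac{\delta^2}t,\qquad B:=\Big(\frac\delta t\Big)^m .
\]
Since $\delta^2+|x-\xi_j|^2=(1+|x|^2)\,t_j(\sigma(x))$, we have
$\widehat{B_j}=U_{\delta,\xi_j}$. From $t=1-\rho+\frac\rho2|y-e_1|^2$ we get
\begin{equation}\label{eq:t}
t\asymp\delta^2+|y-e_1|^2,\qquad \frac{\delta^2}2\le\tau\le2 .
\end{equation}
Consequently, for a fixed exponent $a>0$,
\begin{equation}\label{eq:integrals}
\int t^{-a}\le C_a\quad\text{if }a<\frac n2,\qquad\qquad
\int\tau^a\le C_a\delta^n\quad\text{if }a>\frac n2 .
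\end{equation}

Let $c:=(1+\delta)/\rho$. The inversion of $\R^{n+1}$ with centre $ce_1$ and
radius $\sqrt{c^2-1}$ restricts to the conformal involution
\[
\Phi:\Sn\to\Sn,\qquad \Phi(y)=\frac{(\rho-y_1,\ \delta y')}{1-\rho y_1}.
\]
It has $\mu=\delta/t$ and Jacobian $B^{p+1}$, and $t\circ\Phi=\tau$. By
\eqref{eq:covariance}, the operator $Th:=B\cdot(h\circ\Phi)$ satisfies
\begin{equation}\label{eq:T}
T^2=\mathrm{Id},\qquad T1=B,\qquad P(Th)=B^p\,(Ph)\circ\Phi,\qquad \|Th\|=\|h\| .
\end{equation}
It maps even functions to even functions.

Let $\chi$ be the indicator function of the sector
\[
\Omega:=\{y\in\Sn:\ y\cdot\zeta_1>y\cdot\zeta_j\ \text{ for }2\le j\le k\}.
\]
Then $\chi$ is even and $\sum_j\chi_j=1$ almost everywhere. For $j\ge2$ we have
$t+t_j\ge2-|\zeta_1+\zeta_j|>0$, and hence
\begin{equation}\label{eq:sector}
t_j\gtrsim1\ \text{ in }\Omega\quad(j\ge2),\qquad\qquad
t\gtrsim1\ \text{ outside }\Omega .
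\end{equation}

Our ansatz is
\begin{equation}\label{eq:ansatz}
u=1+f,\qquad v=\sum_{j=1}^kw_j,\qquad w=T(1+g)=B\,(1+g\circ\Phi),
\end{equation}
where $f,g$ are continuous and even, $f$ is $\mathcal R$-invariant, and
$\|f\|_\infty+\|g\|_\infty\le\frac12$. The functions $u$ and $w_j$ are positive.
The rotation $\mathcal R$ and the reflections in $y_2,\dots,y_{n+1}$ permute
the $w_j$, so $v$ and $\sum_jw_j^p$ are even and $\mathcal R$-invariant. We
replace the second equation of \eqref{eq:sphere} by
\begin{equation}\label{eq:w}
Pw=w^p+\chi\Big[v^p-\sum_{j=1}^kw_j^p+\beta u^{q+1}v^q\Big].
\end{equation}
This is enough: the bracket is $\mathcal R$-invariant, so the sum of the $k$
rotations of \eqref{eq:w} is the equation for $v$.

Put $L:=P-p$ and $N(s):=(1+s)^p-1-ps$. By \eqref{eq:T} and homogeneity, the
first equation of \eqref{eq:sphere} and \eqref{eq:w} are equivalent to
\begin{equation}\label{eq:fg}
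Lf=N(f)+E,\qquad Lg=N(g)+I+J,
\end{equation}
where the following terms depend on $(f,g,d)$ through \eqref{eq:ansatz}:
\[
E:=\beta u^qv^{q+1},\qquad
I:=(\chi\circ\Phi)\Big[(Tv)^p-\sum_{j=1}^kT(w_j)^p\Big],\qquad
J:=\beta\,(\chi\circ\Phi)\,(Tu)^{q+1}(Tv)^q .
\]

\section{The infinite-dimensional part}\label{sec:infinite}

\subsection{Pointwise error estimates}
The next lemma gives both the size of the errors and their leading terms. Set
\[
\Theta:=\delta^{-2}\sum_{j=1}^k\tau_j^{(n-1)/2}.
\]

\begin{lemma}\label{lem:error}
If $\eta:=\|f\|_\infty+\|g\|_\infty\le\frac12$, then at every point of $\Sn$
\begin{equation}\label{eq:IJ}
I=p\kappa\,\tau^m\big(1+O(\eta+\sqrt\tau)\big),\qquad
J=\beta B^{q+1}\big(1+O(\eta+\sqrt\tau)\big),
\end{equation}
and
\begin{equation}\label{eq:size}
|E|+|I|+|J|\lesssim\lambda\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in\Sn$ and let $z:=\Phi(y)$, so that $t(z)=\tau(y)$. Functions written
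without an argument are evaluated at $y$. If $z\notin\Omega$, then $I=J=0$ and
$\tau\gtrsim1$ by \eqref{eq:sector}, so \eqref{eq:IJ} holds trivially.

Suppose $z\in\Omega$, and let $j\ge2$. By \eqref{eq:t},
$|z-e_1|+\delta\lesssim\sqrt\tau$, so
$t_j(z)=1-e_1\cdot\zeta_j+O(\sqrt\tau)$. Also $t_j(z)\gtrsim1$ by
\eqref{eq:sector}. Since $T(w_j)=B\,w_j(z)=\tau^mt_j(z)^{-m}(1+O(\eta))$, we obtain
\[
Tv=1+g+W,\qquad
W:=\sum_{j=2}^kT(w_j)=\kappa\,\tau^m\big(1+O(\eta+\sqrt\tau)\big).
\]
In particular $0<W\lesssim1$ and
$W+W^{p-1}\lesssim\tau^m+\tau^2\lesssim\sqrt\tau$. The numbers $1+g$, $1+g+W$
and $1+f(z)$ lie in a fixed compact subset of $(0,\infty)$. Thus the mean value
theorem gives
\begin{align*}
I&=(1+g+W)^p-(1+g)^p+O(W^p)=pW\big(1+O(\eta+W+W^{p-1})\big),\\
J&=\beta B^{q+1}(1+f(z))^{q+1}(1+g+W)^q=\beta B^{q+1}\big(1+O(\eta+W)\big),
\end{align*}
which proves \eqref{eq:IJ}.

For \eqref{eq:size}, note that $|E|\lesssim|\beta|\sum_jB_j^{q+1}$ by
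\eqref{eq:ansatz}. The bounds on $\tau$ in \eqref{eq:t} yield
\[
|\beta|B_j^{q+1}\asymp\lambda\delta^{-2}\tau_j^{n/2}\lesssim\lambda\Theta,
\qquad
\tau^m\lesssim\delta^{-1}\tau^{(n-1)/2}\le\delta\Theta\lesssim\lambda\Theta .
\qedhere
\]
\end{proof}

\subsection{The linear operator}
We have $L=-(\Delta_{\Sn}+n)/(m(m+1))$, so the kernel of $L$ is spanned by the
first spherical harmonics $y_1,\dots,y_{n+1}$. Let $\Pi$ be the
$L^2$-orthogonal projection onto this kernel, and define $Gh$ by
\[
L(Gh)=h-\Pi h,\qquad \Pi(Gh)=0 .
\]
By the Fredholm alternative and elliptic estimates \cite[Chapter~9]{GT},
$G:L^s(\Sn)\to W^{2,s}(\Sn)$ is bounded for $1<s<\infty$. It commutes with
rotations and reflections. By the Sobolev embeddings, $G$ is bounded from
$L^{2n/(n+2)}$ to $H^1$, and compact from $L^n$ to $C(\Sn)\cap H^1(\Sn)$. We give
the last space the norm
\[
\|h\|_*:=\|h\|_\infty+\varepsilon^{-m}\|h\| .
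\]

\begin{lemma}\label{lem:linear}
If $|h|\le\Theta$, then $\|Gh\|_*\lesssim1$. If $\|f\|_*\le\frac12$, then
$\|GN(f)\|_*\lesssim\|f\|_*^2$.
\end{lemma}

\begin{proof}
Let $h$ be bounded and $\varphi:=P^{-1}h$. From $h=L\varphi+p\varphi$ we get
$Gh=\varphi-\Pi\varphi+pG\varphi$, so $\|Gh\|_\infty\lesssim\|\varphi\|_\infty$.
Hence
\begin{equation}\label{eq:G}
\|Gh\|_*\lesssim\|P^{-1}h\|_\infty+\varepsilon^{-m}\|h\|_{2n/(n+2)} .
\end{equation}
The operator $P$ obeys the maximum principle and $P1=1$, so
$\|P^{-1}h\|_\infty\le\|h\|_\infty$. The second assertion now follows from
$|N(f)|\lesssim\|f\|_\infty|f|$.

For the first assertion we use $\tau$ as a barrier. We have
$\Delta_{\Sn}t=n(1-t)$ and $|\nabla t|^2=\rho^2-(1-t)^2\le t(2-t)$, and so
\[
-\Delta_{\Sn}\frac1t=\frac{\Delta_{\Sn}t}{t^2}-\frac{2|\nabla t|^2}{t^3}
\ge\frac{n-4}{t^2}-\frac{n-2}t .
\]
Since $n\ge5$, we have $m(m+1)\ge n-2$ and $(n-1)/2\ge2$. Therefore
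\[
P\tau\ge\frac{n-4}{m(m+1)}\,\delta^{-2}\tau^2\gtrsim\delta^{-2}\tau^{(n-1)/2}.
\]
If $|h|\le\Theta$, the maximum principle gives
$|P^{-1}h|\lesssim\sum_j\tau_j\le2k$. Moreover
$\frac{n-1}2\cdot\frac{2n}{n+2}>\frac n2$ for $n\ge5$, so \eqref{eq:integrals}
gives $\|h\|_{2n/(n+2)}\lesssim\delta^{-2}\delta^{(n+2)/2}=\delta^m$. We conclude
by \eqref{eq:G}.
\end{proof}

\subsection{An invariant ball}
Let $Y$ be the Banach space of pairs $(f,g)$ of even functions in
$C(\Sn)\cap H^1(\Sn)$ such that $f$ is $\mathcal R$-invariant, with norm
$\|f\|_*+\|g\|_*$. Set
\[
\mathcal F(f,g,d):=\big(G(N(f)+E),\ G(N(g)+I+J)\big),\qquad
\Lambda(f,g,d):=\int(N(g)+I+J)\,y_1 .
\]

\begin{proposition}\label{prop:ball}
There is $M=M(n,k)$ with the following property. Let $\mathcal B$ be the closed
ball of radius $M\lambda$ about $0$ in $Y$. For small $|\beta|$, the maps
$\mathcal F$ and $\Lambda$ are continuous on $\mathcal B\times D$, and
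$\mathcal F(\mathcal B\times D)$ is a relatively compact subset of $\mathcal B$.
\end{proposition}

\begin{proof}
Both right-hand sides of \eqref{eq:fg} are even, and the first is
$\mathcal R$-invariant, so $\mathcal F$ takes values in $Y$. By
Lemmas~\ref{lem:error} and~\ref{lem:linear}, there is $C_0=C_0(n,k)$ such that
\[
\|\mathcal F(f,g,d)\|_Y\le C_0\big(\|(f,g)\|_Y^2+\lambda\big)
\qquad\text{whenever }\|(f,g)\|_Y\le\tfrac12,\ d\in D .
\]
Take $M:=2C_0$. Then $\mathcal F(\mathcal B\times D)\subset\mathcal B$ as soon
as $M\lambda\le\frac12$ and $M^2\lambda\le1$.

Now fix $\beta$. The right-hand sides of \eqref{eq:fg} are bounded in
$L^\infty$, uniformly on $\mathcal B\times D$. Along a convergent sequence in
$\mathcal B\times D$ they converge pointwise outside the null set
$\Phi(\partial\Omega)$, where $\Phi$ corresponds to the limit value of $d$. Hence
they converge in $L^n$. Since $G:L^n\to C(\Sn)\cap H^1(\Sn)$ is compact, the
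remaining claims follow.
\end{proof}

\section{The finite-dimensional part}\label{sec:finite}

The scale will be determined by the equation $\Lambda=0$. Recall that
$\omega=|\mathbb S^{n-1}|$.

\begin{proposition}\label{prop:reduced}
As $\beta\to0^-$, uniformly on $\mathcal B\times D$,
\[
\Lambda(f,g,d)=2^{n/2}\omega\,\varepsilon^{n-2}
\Big[\frac{2\kappa}n\,d^{n-2}-d^{n/2}+o(1)\Big].
\]
\end{proposition}

\begin{proof}
First, $\int|N(g)|\lesssim\|g\|^2\lesssim\lambda^2\varepsilon^{n-2}$. For the
other two terms we use \eqref{eq:IJ} with $\eta=O(\lambda)$, and the formula
$\int h(y_1)=\omega\int_{-1}^1h(s)(1-s^2)^m\,ds$.

\medskip\noindent
\emph{Step 1: the interaction within the ring.}
We have $\delta^{2-n}I=p\kappa t^{-m}+O(\lambda t^{-m}+\delta t^{-(n-1)/2})$. By
\eqref{eq:integrals} the error tends to $0$ in $L^1$. Since $t\ge\rho(1-y_1)$,
dominated convergence gives
\[
\delta^{2-n}\int Iy_1\longrightarrow p\kappa\int\frac{y_1}{(1-y_1)^m}
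=p\kappa\omega\int_{-1}^1s(1+s)^m\,ds
=\frac{p\kappa\omega\,2^{m+1}m}{(m+1)(m+2)}
=2^{n/2}\omega\,\frac{2\kappa}n ,
\]
where we used $p=(m+2)/m$.

\medskip\noindent
\emph{Step 2: the coupling.}
Since $y_1=1+O(t)$,
\[
Jy_1=\beta\delta^{n/2}\,t^{-n/2}\big(1+O(\lambda+\sqrt\tau+t)\big).
\]
By \eqref{eq:integrals},
$\int t^{-n/2}(\sqrt\tau+t)=\delta^{-n}\int\tau^{(n+1)/2}+\int t^{-m}=O(1)$.
With $r=1-y_1$,
\[
\int t^{-n/2}=\omega\int_0^2\frac{r^m(2-r)^m}{(1-\rho+\rho r)^{m+1}}\,dr
=2^{n/2}\omega\,|\ln\delta|+O(1),
\]
because the integrand is $O(\delta^{-2})$ for $r<\delta^2$, and equals
$2^m/r+O(1+\delta^2/r^2)$ for $r\ge\delta^2$. Finally,
$\beta\delta^{n/2}=-\lambda d^{n/2}\varepsilon^{n-2}$ and
$\lambda|\ln\delta|\to1$. Thus
\[
\int Jy_1=-2^{n/2}\omega\,\varepsilon^{n-2}\big(d^{n/2}+o(1)\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Since $\frac{2\kappa}nd^{n-2}-d^{n/2}=d^{n/2}\big[(d/d_*)^{(n-4)/2}-1\big]$,
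Proposition~\ref{prop:reduced} shows that, for small $|\beta|$,
\begin{equation}\label{eq:signs}
\Lambda(f,g,d_*/2)<0<\Lambda(f,g,2d_*)\qquad\text{for all }(f,g)\in\mathcal B .
\end{equation}
Let $r_D(s)$ be the point of $D$ nearest to $s\in\R$, and consider
\[
\mathcal B\times D\to\mathcal B\times D,\qquad
(f,g,d)\mapsto\Big(\mathcal F(f,g,d),\ r_D\big(d-\Lambda(f,g,d)\big)\Big).
\]
Schauder's theorem \cite[Corollary~11.2]{GT} states that a continuous self-map
of a nonempty closed convex subset of a Banach space has a fixed point if its
image is relatively compact. By Proposition~\ref{prop:ball}, our map has a fixed
point $(f,g,d)$.

At this point $\Lambda=0$. Indeed, $\Lambda>0$ would force $d=d_*/2$, and
$\Lambda<0$ would force $d=2d_*$, in both cases contradicting \eqref{eq:signs}.
Proposition~\ref{prop:reduced} then gives $d=d_*+o(1)$.

Next, both right-hand sides of \eqref{eq:fg} are orthogonal to the kernel of
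$L$. They are orthogonal to $y_2,\dots,y_{n+1}$ because they are even. The first
is orthogonal to $y_1$ because it is $\mathcal R$-invariant and
$\sum_j\zeta_j=0$, and the second because $\Lambda=0$. The identity
$(f,g)=\mathcal F(f,g,d)$ therefore implies that $f,g\in W^{2,n}(\Sn)$ solve
\eqref{eq:fg}. Hence the functions $u,v$ in \eqref{eq:ansatz} solve
\eqref{eq:sphere}. They are even, $\mathcal R$-invariant, continuous and
positive, and so they are smooth by elliptic regularity.

It follows that $(u_\beta,v_\beta):=(\widehat u,\widehat v)\in X_k\times X_k$ is
a smooth positive solution of \eqref{eq:system}. It has the stated form, with
\[
\delta_\beta=d\varepsilon,\qquad \phi_\beta=\widehat f,\qquad
\psi_\beta=\sum_{j=1}^k\widehat{(Tg)_j}.
\]
By \eqref{eq:T} and the definition of $\mathcal B$,
\[
\|\phi_\beta\|_{\dot H^1}+\|\psi_\beta\|_{\dot H^1}
\lesssim\|f\|+k\|g\|\lesssim\lambda\varepsilon^m,\qquad
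|\phi_\beta|\le M\lambda U,\qquad |\psi_\beta|\le M\lambda V_{\delta_\beta}.
\]
This gives \eqref{eq:main} and \eqref{eq:main-pointwise}, and the theorem is
proved. \qed

\begin{remark}\label{rem:amplitudes}
Let $a_\beta U$ and $b_\beta V_{\delta_\beta}$ be the $\dot H^1$-orthogonal
projections of $u_\beta$ and $v_\beta$ onto the lines spanned by $U$ and
$V_{\delta_\beta}$. We show that, with
$A:=2^{n/2}\omega\,d_*^{n/2}\varepsilon^{n-2}$,
\begin{equation}\label{eq:amplitudes}
a_\beta=1+\frac{kA}{(p-1)|\Sn|}+o(A),\qquad b_\beta=1-\frac A{|\Sn|}+o(A).
\end{equation}
These are the expansions found in \cite[Section~5]{CMP}. Inserting these
amplitudes in the ansatz does not affect \eqref{eq:main} or
\eqref{eq:main-pointwise}.

The proof of Proposition~\ref{prop:reduced}, with the test function $1$ in place
of $y_1$, gives $\int I\sim pA$ and $\int J\sim-A$. The product $J\,Tv$ has the
same expansion \eqref{eq:IJ} as $J$. By rotation invariance and the change of
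variables $\Phi$, we get $\int E\sim\int Eu=k\int J\,Tv\sim-kA$. Integrating
\eqref{eq:fg} now yields $\int f\sim kA/(p-1)$ and $\int g\sim-A$. On the other
hand, by \eqref{eq:T} and symmetry,
\[
a_\beta-1=\frac{\int f}{|\Sn|},\qquad
b_\beta-1=\frac{\int g+\sum_{j\ge2}\int B_j^p\,Tg}{|\Sn|+\sum_{j\ge2}\int B_j^pB}.
\]
For $j\ge2$ we have $\min\{B,B_j\}\lesssim\delta^m$ by \eqref{eq:sector}, so
$\int B_j^pB\lesssim\delta^m\int B^p\lesssim\delta^{n-2}$ by
\eqref{eq:integrals}. Since $|Tg|\le M\lambda B$, this proves
\eqref{eq:amplitudes}.
\end{remark}

\section*{AI declaration}
This paper, including its proofs, was produced by an AI system.

\end{document}
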